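\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}

\title{Linear Sketches of Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph can be followed through a stream of edge insertions and deletions,
in memory nearly linear in the number of vertices, so that a spanning forest
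and a spectral sparsifier can be recovered at the end. We prove the
corresponding statements for simplicial complexes of any fixed dimension $d$.
A linear sketch of $n^{d}\polylog n$ bits yields a spectral sparsifier of the
upper Laplacian of a complex on $n$ vertices, and determines its integral
homology. This size is optimal up to logarithmic factors. Both results come
from theorems on integer matrices whose rows belong to a fixed dictionary.
In particular, for such matrices we remove the dependence on the condition
number from the sparsification theorem of Kapralov, Lee, Musco, Musco and
Sidford.
\end{abstract}

\section{Introduction}

A few random linear combinations of the edges of a graph reveal a great deal
about it. Ahn, Guha and McGregor \cite{AGM12} showed that $\polylog n$ bits
per vertex suffice to recover a spanning forest. Kapralov, Lee, Musco, Musco
and Sidford \cite{KLMMS} showed the same for a spectral sparsifier. As the
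measurements are linear, they can be maintained in one pass over a
\emph{dynamic stream}, in which edges are both inserted and deleted.

Here we establish both results for simplicial complexes. A $d$-dimensional
complex on $n$ vertices may have $\Theta(n^{d+1})$ cells, but its boundary
operator has rank $O(n^{d})$, so the goal is a sketch of about $n^{d}$ bits.

\bigskip

Sparsifiers of this size are known to exist: Osting, Palande and Wang
\cite{OPW} extended the sampling method of Spielman and Srivastava \cite{SS11}
to complexes. Their algorithm has access to the whole complex. Sketches for
hypergraphs \cite{GMT15,KPS24b} do allow deletions, but they concern cuts of
the vertex set, and not higher homology. Sketches for the rank of a general
matrix \cite{CW09} have size quadratic in the rank, which here is $n^{2d}$.

The closest earlier result is the extension, in \cite[\S7]{KLMMS}, of graph
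sparsification to matrices whose rows come from a fixed dictionary. As stated
there, it needs a bound on the condition number. Such a bound is automatic for
graphs, but it fails in every higher dimension, to the extent that the
resulting sketch is no smaller than the complex itself. To our knowledge it
has remained open whether this hypothesis can be dropped. Our first theorem
shows that it can.

\subsection{Sparsification and the condition number}

The Laplacian of a graph is $\sum a_{e}a_{e}^{T}$, where $e=\{u,v\}$ runs over
the edges and $a_{e}=1_{u}-1_{v}$. Thus a graph is a subset of a fixed list of
$\binom{n}{2}$ vectors. We allow any list.

\begin{defn}
A \emph{dictionary} is a list $a_{1},\ldots,a_{N}$ of nonzero vectors in
$\Z^{m}$, where $m\le N$ and all entries have absolute value at most $N$.
For $S\subseteq[N]$ put
\[
L(S)=\sum_{e\in S}a_{e}a_{e}^{T},\qquad \Lambda(S)=\sum_{e\in S}\Z a_{e}.
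\]
A \emph{linear sketch} of $S$ is a random linear function of the indicator
vector of $S$. Its \emph{size} is the number of bits needed to store its value
together with its random seed.
\end{defn}

The dictionary is known in advance, and the stream inserts and deletes
elements of $S$. Repetitions in the list are allowed, so any $N_{0}$ nonzero
vectors with entries bounded by $b$ can be padded to a dictionary with
$N=O(\max(N_{0},m,b))$. The phrase \emph{with high probability} means with
probability at least $1-N^{-c}$, where $c$ is any prescribed constant, on which
the implied constants may depend.

By \cite[Theorem 4]{KLMMS}, a spectral sparsifier of $L(S)$ can be recovered
from a sketch of size $O(\varepsilon^{-2}m\polylog(N,\kappa))$, where $\kappa$
bounds the ratio between the largest and the smallest positive eigenvalue of
$L(S)$. However, $\log\kappa$ can be polynomially large in $m$ even when every
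$a_{e}$ has three nonzero entries, all equal to $\pm1$. The following theorem
is proved in Section \ref{sub:sparse}.

\begin{thm}[Sparsification Theorem]\label{thm:sparse}
For every dictionary and $0<\varepsilon<1$ there is a linear sketch of size
$O(\varepsilon^{-2}m\log^{4}N)$ with the following property. For every $S$,
with high probability, one computes from it weights $w_{e}\ge0$, supported on
$O(\varepsilon^{-2}m\log N)$ elements of $S$, such that
\[
(1-\varepsilon)L(S)\preceq\sum_{e\in S}w_{e}a_{e}a_{e}^{T}
\preceq(1+\varepsilon)L(S).
\]
The computation takes time polynomial in $N$ and $1/\varepsilon$.
\end{thm}

As in \cite{KLMMS}, we approach $L(S)$ along the chain $L(S)+\gamma I$ of Li,
Miller and Peng \cite{LMP13}, halving $\gamma$ at each step. In \cite{KLMMS}
each of the $\log\kappa$ steps uses a new sketch. We use one sketch for all of
them. The difficulty is that the sampling rates then depend on the very sample
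to which they are applied. We overcome it by averaging over several consecutive
rates, which gives an estimate that is accurate simultaneously for \emph{all}
approximately correct choices of rates (Proposition \ref{prop:correct}).

\subsection{Spanning forests and lattices}

A spanning forest of a graph is a basis for the span of its edge vectors over
any field, and over $\Z$ as well. For a general dictionary these notions
separate. Theorem \ref{thm:sparse} gives a basis over $\mathbb{Q}$, but it does
not determine the torsion of $\Z^{m}/\Lambda(S)$, which may involve
exponentially large prime powers that are not known in advance. Nevertheless,
the whole lattice can be recovered.

\begin{thm}[Lattice Theorem]\label{thm:lattice}
For every dictionary there is a linear sketch of size $O(m\log^{8}N)$ with the
following property. For every $S$, with high probability, one computes from it
a set $B\subseteq S$ of $O(m\log N)$ elements with $\Lambda(B)=\Lambda(S)$.
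\end{thm}

Sections \ref{sub:prime} and \ref{sub:lattice} contain the proof.

\begin{rems*}\
\begin{enumerate}
\item The decoder in Theorem \ref{thm:lattice} uses exhaustive search, and
takes time $\exp(N^{O(1)})$.
\item In both theorems the size of the sketch is the memory kept during the
stream. We do not charge for the workspace of the final computation.
\item One may take as the dictionary all nonzero integer vectors with at most
$s$ nonzero entries, each bounded by $b$. Then $\log N=O(s\log(2bm))$, so both
theorems apply to arbitrary sets of sparse rows.
\end{enumerate}
\end{rems*}

\subsection{The spectrum and homology of a complex}

A spectral sparsifier of a graph approximates all of its eigenvalues and cuts,
and a spanning forest determines its components. Now let $X$ be a
$d$-dimensional complex on $n$ vertices, with upper Laplacian $\Delta^{+}$
(see Section \ref{sec:notation}). For a partition of the vertices into nonempty
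sets $A_{0},\ldots,A_{d}$, let $F(A_{0},\ldots,A_{d})$ be the set of $d$-cells
which meet every $A_{i}$. The Cheeger constant $h(X)$ of Parzanchevski,
Rosenthal and Tessler \cite{PRT16} is the minimum of
$n|F(A_{0},\ldots,A_{d})|/\prod_{i}|A_{i}|$.

\begin{cor}\label{cor:complex}
Fix $d\ge1$, and let $X$ be given by a stream of insertions and deletions of
cells. The following can be done in one pass, with high probability.
\begin{enumerate}
\item With $O(\varepsilon^{-2}n^{d}\log^{4}n)$ bits, one finds in polynomial
time weights on $O(\varepsilon^{-2}n^{d}\log n)$ of the $d$-cells of $X$, whose
Laplacian lies between $(1-\varepsilon)\Delta^{+}$ and
$(1+\varepsilon)\Delta^{+}$. This determines, up to a factor of
$1\pm\varepsilon$, every eigenvalue of $\Delta^{+}$, every
$|F(A_{0},\ldots,A_{d})|$, and $h(X)$.
\item With $O(n^{d}\log^{8}n)$ bits, one finds $H_{i}(X;\Z)$ for all $i$.
\end{enumerate}
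\end{cor}

The next proposition shows that the exponent $d$ is optimal. It also shows that
for $d\ge2$ a bound of the form $n^{d}\log\kappa$ is, in the worst case, no
better than the trivial $n^{d+1}$.

\begin{prop}\label{prop:sharp}
Fix $d\ge1$.
\begin{enumerate}
\item A one-pass algorithm which decides whether $H_{d-1}(X;\mathbb{Q})=0$,
with error probability at most $1/3$, needs $\Omega(n^{d})$ bits.
\item If $d\ge2$, there are $d$-complexes on $n$ vertices for which
$\Delta^{+}$ has condition number $2^{\Omega(n)}$.
\end{enumerate}
\end{prop}

\bigskip

Section \ref{sec:notation} fixes the notation and defines the sketch, which has
the same form in both theorems. Section \ref{sec:samples} studies the random
samples on which it is built. The statements above are proved in Section
\ref{sec:proofs}, and Section \ref{sec:open} raises some further questions.

\section{Notation and definitions}\label{sec:notation}

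Order the $n$ vertices. The boundary of a $d$-cell
$\sigma=\{\sigma_{0}<\ldots<\sigma_{d}\}$ is the vector
$\partial\sigma=\sum_{i}(-1)^{i}1_{\sigma\setminus\sigma_{i}}$, whose
coordinates are indexed by the sets of $d$ vertices. Writing $X^{d}$ for the
set of $d$-cells of $X$, the \emph{upper Laplacian} is
\[
\Delta^{+}=\sum_{\sigma\in X^{d}}(\partial\sigma)(\partial\sigma)^{T}.
\]
It vanishes on the coordinates which are not cells of $X$. The Laplacian of a
system of weights $w$ is
$\Delta_{w}^{+}=\sum_{\sigma}w_{\sigma}(\partial\sigma)(\partial\sigma)^{T}$.

For symmetric matrices, $P\preceq Q$ means that $Q-P$ is positive semidefinite,
and $\pm P\preceq Q$ means that $-Q\preceq P\preceq Q$. We write $Q\sim K$ if
$\frac{1}{2}K\preceq Q\preceq2K$.

From now on a dictionary and a set $S$ are fixed, and $L=L(S)$,
$\Lambda=\Lambda(S)$. By padding we may assume that $N=2^{\ell}$, and that $N$
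exceeds a suitable constant. The intersection of $N^{O(1)}$ events of high
probability again has high probability.

Since $\|a_{e}\|^{2}\le N^{3}$, we have $L\preceq N^{4}I$. The product of the
positive eigenvalues of $L$ is, up to sign, a coefficient of its characteristic
polynomial, so it is a positive integer. Therefore
\begin{equation}\label{eq:range}
\text{every positive eigenvalue of }L\text{ lies in }[N^{4-4m},N^{4}].
\end{equation}

\subsection{Definition of the sketch}

A random function $[N]\to\{0,1\}$ is \emph{$q$-wise independent} if its values
on any set of at most $q$ points are independent and uniform. One bit of a
random polynomial of degree less than $q$ over $\mathbb{F}_{N}$ is such a
function, and it is described by $q\ell$ bits.

\begin{defn}\label{def:sketch}
Given $J$, $T$ and $q$, let
$b_{1},\ldots,b_{J},g_{1},\ldots,g_{T}:[N]\to\{0,1\}$ be independent random
functions, each of them $q$-wise independent, and let $g_{0}\equiv1$. The
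\emph{samples} are
\[
E_{j}=\{e\in[N]\mid b_{1}(e)=\ldots=b_{j}(e)=1\},\qquad S_{j}=S\cap E_{j}
\qquad(0\le j\le J),
\]
so that $S_{0}=S$. The sketch consists of the vectors
\[
z_{j,i}=\sum_{e\in S_{j}}g_{i}(e)\,a_{e}\in\Z^{m}
\qquad(0\le j\le J,\ 0\le i\le T).
\]
\end{defn}

We always take $J=O(\ell)$ with $J\ge4\ell+2$, large enough that $E_{J}$ is
empty with high probability. The entries of $z_{j,i}$ are bounded by $N^{2}$,
so the size of the sketch is
\begin{equation}\label{eq:size}
O\left(Tm\ell^{2}+(T+\ell)q\ell\right).
\end{equation}
For a complex, the coordinate of $z_{j,i}$ at a $(d-1)$-cell depends only on
the $d$-cells which contain it. So, given the seed, each $(d-1)$-cell can
compute its own part of the sketch, just as each vertex does in \cite{AGM12}.

\section{Properties of the samples}\label{sec:samples}

This section involves only the functions $b_{j}$. Its first part is needed for
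Theorem \ref{thm:sparse}, and its second part for Theorem \ref{thm:lattice}.

\subsection{Quadratic forms}

Fix $0<\delta\le\frac{1}{9}$, let $q$ be a sufficiently large even multiple of
$\ell$, and let $\rho=\lceil Cq/\delta^{2}\rceil$ for a large absolute constant
$C$. For a positive definite matrix $K$ define
\[
t_{K}(e)=\left\lfloor\log_{2}\frac{1}{\rho\,a_{e}^{T}K^{-1}a_{e}}\right\rfloor .
\]
Clearly
\begin{equation}\label{eq:shift}
Q\sim K\quad\Longrightarrow\quad|t_{Q}(e)-t_{K}(e)|\le1\ \text{ for all }e.
\end{equation}
In what follows $K$ always has the form $L+\gamma I$ with $0<\gamma\le N^{4}$.
Then $K\preceq2N^{4}I$ and $\|a_{e}\|\ge1$, so that
$t_{K}(e)+1\le4\ell+2\le J$. Finally, let
\[
\xi_{j}(e)=2^{j}\,1_{E_{j}}(e)\quad(0\le j\le J),\qquad\xi_{j}(e)=1\quad(j<0).
\]
All of these variables have mean one. The first lemma is the usual leverage
score sampling bound \cite{SS11}, with limited independence.

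\begin{lem}\label{lem:bernstein}
Fix $K$, a set $S'\subseteq S$, and integers $j(e)\le t_{K}(e)+1$. With high
probability,
\[
\pm\sum_{e\in S'}\left(\xi_{j(e)}(e)-1\right)a_{e}a_{e}^{T}\preceq\delta K.
\]
\end{lem}

\begin{proof}
Put $u_{e}=K^{-1/2}a_{e}$, $Y_{e}=(\xi_{j(e)}(e)-1)u_{e}u_{e}^{T}$,
$Y=\sum_{e\in S'}Y_{e}$ and $v=2/\rho$. If $j(e)\le0$ then $Y_{e}=0$. Otherwise
$2^{j(e)}\|u_{e}\|^{2}\le v$, which gives $\|Y_{e}\|\le v$ and
$\E Y_{e}^{2}\preceq v\,u_{e}u_{e}^{T}$. Since $L\preceq K$, it follows that
$\sum_{e}\E Y_{e}^{2}\preceq vI$.

If the $Y_{e}$ were independent, the matrix Bernstein inequality
\cite[Theorem 1.4]{Tro12} would give
\[
\Pr(\|Y\|\ge x)\le2m\exp\left(-\frac{x^{2}}{2v+2vx/3}\right).
\]
Integrating, and using $q\ge\log_{2}m$, we would get
$(\E\tr Y^{q})^{1/q}=O(\sqrt{qv}+qv)$, which is at most $\delta/2$ for large
$C$. But every term in the expansion of $\tr Y^{q}$ involves at most $q$
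indices $e$, so its expectation is the same under $q$-wise independence. As $q$
is even, Markov's inequality gives $\Pr(\|Y\|>\delta)\le2^{-q}$.
\end{proof}

We say that the samples are \emph{good for $K$} if
\begin{align}
\pm\Big(\sum_{e\in S}\xi_{t_{K}(e)-i}(e)\,a_{e}a_{e}^{T}-L\Big)&\preceq\delta K
&&(-1\le i\le16),\label{eq:good1}\\
\sum_{e\in S_{j},\ t_{K}(e)\ge j}a_{e}a_{e}^{T}&\preceq2^{1-j}K
&&(1\le j\le J).\label{eq:good2}
\end{align}
For a fixed $K$ this holds with high probability by Lemma \ref{lem:bernstein}.
For \eqref{eq:good2}, apply the lemma with $S'=\{e\in S\mid t_{K}(e)\ge j\}$
and $j(e)=j$.

For a positive definite $Q\sim K$, define
\[
\widehat{L}(Q)=\sum_{e\in S}\Big(\frac{1}{16}\sum_{i=0}^{15}
\xi_{t_{Q}(e)-i}(e)\Big)a_{e}a_{e}^{T}.
\]
The point of the next proposition is that $Q$ may depend on the samples in any
way, and that the conclusion is more accurate than the hypothesis.

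\begin{prop}\label{prop:correct}
If the samples are good for $K=L+\gamma I$, then every $Q\sim K$ satisfies
\[
\tfrac{3}{4}K\preceq\widehat{L}(Q)+\gamma I\preceq\tfrac{5}{4}K.
\]
\end{prop}

\begin{proof}
By \eqref{eq:shift}, the sixteen integers $t_{Q}(e)-15,\ldots,t_{Q}(e)$ include
the fourteen integers $t_{K}(e)-i$ with $1\le i\le14$. They are in turn among
the eighteen integers $t_{K}(e)-i$ with $-1\le i\le16$. All the summands in
$\widehat{L}(Q)$ are positive semidefinite, so \eqref{eq:good1} gives
\[
\tfrac{14}{16}(L-\delta K)\preceq\widehat{L}(Q)\preceq\tfrac{18}{16}(L+\delta K).
\]
Since $L\preceq K$, we obtain
$\pm(\widehat{L}(Q)-L)\preceq(\frac{1}{8}+\frac{9}{8}\delta)K\preceq\frac{1}{4}K$.
\end{proof}

\subsection{Dense subspaces}\label{sub:dense}

Let $\V$ be a vector space of dimension at most $m$ over some field, let
$A\subseteq[N]$, and let a vector $x_{e}\in\V$ be given for each $e\in A$. For
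subspaces $U\subseteq W$ we write
\[
A[W/U]=\{e\in A\mid x_{e}\in W,\ x_{e}\notin U\},
\]
and we abbreviate $A[\V/U]$ to $A\setminus U$. Given $\mu>0$, call $W$
\emph{$\mu$-dense} for $A$ if $|A[W/U]|\ge\mu\dim(W/U)$ for every subspace
$U\subseteq W$. Taking $U=\spn\{x_{e}\mid e\in A,\ x_{e}\in W\}$ shows that such
a $W$ is spanned by vectors of $A$. Moreover, if $W$ is $\mu$-dense and $U$ is
any subspace, then
\begin{equation}\label{eq:dense}
|A[(W+U)/U]|\ge|A[W/(W\cap U)]|\ge\mu\dim((W+U)/U).
\end{equation}

Let $W_{\mu}(A)$ be a subspace which minimizes
\begin{equation}\label{eq:objective}
|A\setminus W|+\mu\dim W,
\end{equation}
and has maximal dimension among the minimizers. These subspaces form the
classical principal partition of the matroid of $A$ (see \cite{Fuj09}).

\begin{lem}\label{lem:principal}
Let $W=W_{\mu}(A)$.
\begin{enumerate}
\item If $U\supsetneq W$ then $|A[U/W]|<\mu\dim(U/W)$.
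\item $W$ is $\mu$-dense and contains every $\mu$-dense subspace. In particular
it is unique, and $W_{\mu'}(A)\subseteq W_{\mu}(A)$ for $\mu'\ge\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Comparing \eqref{eq:objective} at $W$ with its value at a larger subspace gives
(1), and comparing with a smaller one shows that $W$ is $\mu$-dense. If $W'$ is
$\mu$-dense, then \eqref{eq:dense} and (1) force $W'+W=W$.
\end{proof}

Passing to a random half of $A$ halves the densities, up to a small error. This
is a form of Karger's sampling theorem for matroids \cite{Kar98}. Counting
arguments like the one below also underlie the sparsifiers of
\cite{Qua24,KPS24a}. We give a proof because we need it with limited
independence. For a large constant integer $c$, put
\[
\eta=36c\ell^{2},\qquad\theta=8\ell\eta.
\]

\begin{prop}\label{prop:interlace}
Let $A'=\{e\in A\mid b(e)=1\}$, where $b$ is $2c\ell m$-wise independent, and
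let $\eta<\mu\le\theta$. With probability at least $1-2N^{7-c}$,
\[
W_{2(\mu+\eta)}(A)\subseteq W_{\mu}(A')\subseteq W_{2(\mu-\eta)}(A).
\]
\end{prop}

\begin{proof}
For an integer $s\ge1$ let $s'=\min(s,m)$. Suppose that $Y\subseteq A$ has at
most $36\ell\eta s$ elements. The central moment of $|Y\cap A'|$ of order
$k=2c\ell s'$ is the same as for independent bits, so it is at most
$(k|Y|/4)^{k/2}$. Hence
\begin{equation}\label{eq:half}
\Pr\left(\Big||Y\cap A'|-\tfrac{1}{2}|Y|\Big|\ge\eta s\right)
\le\left(\frac{k|Y|}{4\eta^{2}s^{2}}\right)^{k/2}\le2^{-k/2}=N^{-cs'}.
\end{equation}
For each of the two inclusions and each $s\le N$, we shall apply this to at
most $N^{6s'}$ sets $Y$. This gives the stated probability, and we assume that
none of these deviations occurs.

\emph{The second inclusion.} Let $W=W_{2(\mu-\eta)}(A)$. Consider the subspaces
$U\supsetneq W$ which are spanned by $W$ and vectors of $A$. At most $N^{s}$ of
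them have $\dim(U/W)=s$, and here $s\le m$. For each of them $Y=A[U/W]$ has
fewer than $2(\mu-\eta)s$ elements, by Lemma \ref{lem:principal}. Therefore
$|A'[U/W]|<\mu\dim(U/W)$. By \eqref{eq:dense}, applied to $A'$, the subspace
$W+W_{\mu}(A')$ cannot be such a $U$. So it equals $W$.

\emph{The first inclusion.} Let $\nu=2(\mu+\eta)$ and $W=W_{\nu}(A)$. By Lemma
\ref{lem:principal} it suffices to show that $W$ is $\mu$-dense for $A'$. We
need only test the subspaces $U\subsetneq W$ which are spanned by vectors of
$A$, since replacing $U$ by the span of the vectors of $A$ in it does not
change $A'[W/U]$. For such a $U$ put $Y=A[W/U]$ and $s=\lfloor|Y|/\nu\rfloor$.
Then $s\ge\dim(W/U)\ge1$ and $|Y|\le2s\nu\le36\ell\eta s$, so that
\[
|A'[W/U]|>\tfrac{1}{2}\nu s-\eta s=\mu s\ge\mu\dim(W/U).
\]

It remains to count the $U$ with a given $s$. Let $r=\dim W$ and $\alpha=2s$.
There are at most $(N+1)^{r}\le N^{2r}$ subspaces $U$ in all, which is enough
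if $\alpha\ge r$. Suppose that $\alpha<r$, so that $s'=s$. Starting from $P=0$,
repeatedly add to $P$ the vector of a uniformly random element of $A[W/P]$,
until $\dim(W/P)=\alpha$. When $\dim(W/P)=i$ there are at least $\nu i$
elements to choose from, and at most $\nu\alpha$ of them lie outside $U$. Thus
the final $P$ is contained in a given $U$ with probability at least
\[
\prod_{i=\alpha+1}^{r}\left(1-\frac{\alpha}{i}\right)
=\binom{r}{\alpha}^{-1}\ge N^{-\alpha}.
\]
On the other hand, each final $P$ is contained in at most $(N+1)^{\alpha}$ of
the subspaces $U$. Their number is therefore at most $N^{3\alpha}=N^{6s}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Both decoders use one sketch many times. In each case we first describe an
ideal run which does not involve the functions $g_{i}$, and then show that with
high probability the decoder follows it. A similar device is used for graphs in
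\cite{GMT15}.

\subsection{The Sparsification Theorem}\label{sub:sparse}

We begin by showing how to find the elements which contribute to
$\widehat{L}(Q)$. Let
\[
j_{Q}(e)=\max(t_{Q}(e)-15,0),\qquad R(Q)=\{e\in S\mid e\in E_{j_{Q}(e)}\}.
\]
If $e\in S$ is not in $R(Q)$, then $\xi_{t_{Q}(e)-i}(e)=0$ for $0\le i\le15$.
So $\widehat{L}(Q)$ can be computed from $Q$, $R(Q)$ and the seed.

Following \cite{KLMMS}, we test whether $e\in S$ by pairing the sketch with
$Q^{-1}a_{e}$ and applying the estimator of \cite{CCF02}. As $Q$ depends on the
samples, we cannot bound the noise by averaging over them. We use the matrix
inequality \eqref{eq:good2} instead.

\begin{lem}\label{lem:recover}
Fix samples which are good for $K$, and a rational matrix $Q\sim K$. If $T$ is
a sufficiently large multiple of $\rho\ell$, then with high probability over
$g_{1},\ldots,g_{T}$ one computes $R(Q)$ from $Q$ and the sketch, in polynomial
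time.
\end{lem}

\begin{proof}
We proceed in rounds $j=0,\ldots,J$. In round $j$ we decide, for every
$e\in E_{j}$ with $j_{Q}(e)=j$, whether $e\in S$. Put
\[
S_{j}^{*}=\{f\in S_{j}\mid j_{Q}(f)\ge j\}.
\]
The rest of $S_{j}$ consists exactly of the elements of $R(Q)\cap E_{j}$ found
in earlier rounds. Let $\chi_{i}=2g_{i}-1$. Subtracting the contribution of
these elements from $2z_{j,i}-z_{j,0}$, we obtain the vectors
\[
z_{j,i}^{*}=\sum_{f\in S_{j}^{*}}\chi_{i}(f)\,a_{f}\qquad(1\le i\le T).
\]
We claim that
\begin{equation}\label{eq:noise}
\sum_{f\in S_{j}^{*}}a_{f}a_{f}^{T}\preceq2^{1-j}K\preceq2^{2-j}Q.
\end{equation}
For $j=0$ this follows from $L\preceq K$. For $j\ge1$, every $f\in S_{j}^{*}$
has $t_{K}(f)\ge t_{Q}(f)-1\ge j$, and \eqref{eq:good2} applies.

Now let $e\in E_{j}$ with $j_{Q}(e)=j$, so that $e\in S$ if and only if
$e\in S_{j}^{*}$. Put $y=Q^{-1}a_{e}$ and
$\tau=\langle a_{e},y\rangle=y^{T}Qy$. From $t_{Q}(e)\le j+15$ we get
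$1/\tau<2^{j+16}\rho$. Consider
\[
\frac{\chi_{i}(e)\langle z_{j,i}^{*},y\rangle}{\tau}
=1_{S}(e)+\sum_{f\in S_{j}^{*},\ f\ne e}\chi_{i}(e)\chi_{i}(f)
\frac{\langle a_{f},y\rangle}{\tau}.
\]
These variables are independent for different $i$, and have mean $1_{S}(e)$.
By pairwise independence and \eqref{eq:noise}, their variance is at most
$2^{2-j}/\tau<2^{18}\rho$. By Chebyshev's inequality, the average of
$2^{22}\rho$ of them rounds to $1_{S}(e)$ with probability at least
$\frac{3}{4}$. A majority vote among $O(\ell)$ such averages is correct with
high probability. There are at most $N$ tests, and the sets $S_{j}^{*}$ do not
depend on the $g_{i}$, so with high probability all the tests succeed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Take $\delta=\varepsilon/9$, so that $q=O(\ell)$,
$\rho=O(\varepsilon^{-2}\ell)$ and $T=O(\varepsilon^{-2}\ell^{2})$. We keep two
independent copies of the sketch. By \eqref{eq:size} their size is
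$O(\varepsilon^{-2}m\ell^{4})$.

\emph{The first copy.} For $0\le k\le k_{*}=4m\ell$ put
$\gamma_{k}=2^{-k}N^{4}$ and $K_{k}=L+\gamma_{k}I$. These matrices depend only
on $S$, and there are $N^{O(1)}$ of them. So with high probability the samples
are good for all of them, and we fix such samples. Define
\[
Q_{0}=\gamma_{0}I,\qquad
Q_{k+1}=\tfrac{3}{4}\left(\widehat{L}(Q_{k})+\gamma_{k}I\right).
\]
We claim that $Q_{k}\sim K_{k}$ for all $k$. For $k=0$ this follows from
$L\preceq\gamma_{0}I$. If it holds for $k$, then Proposition
\ref{prop:correct} and $K_{k+1}\preceq K_{k}\preceq2K_{k+1}$ give
\[
\tfrac{9}{16}K_{k+1}\preceq Q_{k+1}\preceq\tfrac{15}{8}K_{k+1},
\]
so it holds for $k+1$.

The sequence $Q_{k}$ is determined by $S$ and the samples, and not by the
$g_{i}$. Hence with high probability Lemma \ref{lem:recover} succeeds for every
$Q_{k}$, and then the decoder computes $Q_{1},\ldots,Q_{k_{*}}$ in turn. The
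coefficients in $\widehat{L}(Q_{k})$ are multiples of $\frac{1}{16}$ bounded by
$2^{J}$. So every $Q_{k}$ has polynomial bit length, and exact rational
arithmetic takes polynomial time.

\emph{The second copy.} Write $K=K_{k_{*}}$ and $Q=Q_{k_{*}}\sim K$. The matrix
$Q$ is independent of the second copy, to which $\xi$ and $R(Q)$ now refer.
With high probability the new samples are good for $K$, and Lemma
\ref{lem:recover} gives $R(Q)$. We output the weights
\[
w_{e}=\xi_{t_{Q}(e)}(e)\qquad(e\in S),
\]
which vanish outside $R(Q)$. Let $L_{w}=\sum_{e\in S}w_{e}a_{e}a_{e}^{T}$. By
\eqref{eq:shift} and Lemma \ref{lem:bernstein}, with high probability
$\pm(L_{w}-L)\preceq\delta K$. Both $L$ and $L_{w}$ vanish on $\ker L$. On its
orthogonal complement $K\preceq2L$, by \eqref{eq:range} and
$\gamma_{k_{*}}=N^{4-4m}$. Therefore $\pm(L_{w}-L)\preceq\varepsilon L$.

Finally, if $w_{e}\ne0$ then $w_{e}\ge2^{t_{Q}(e)}$, so that
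$w_{e}\,a_{e}^{T}Q^{-1}a_{e}>1/(2\rho)$. The number of such $e$ is thus at most
$2\rho\tr(Q^{-1}L_{w})\le8\rho m=O(\varepsilon^{-2}m\ell)$.
\end{proof}

\subsection{Decoding modulo a prime}\label{sub:prime}

We now use the parameters $c,\eta,\theta$ of Section \ref{sub:dense}, and put
\[
\beta=3\theta=O(\ell^{3}),\qquad T=4c\beta\ell,\qquad q=2\beta m.
\]
By \eqref{eq:size} the sketch has size $O(m\ell^{8})$. It is essential that
these parameters do not depend on the group $\Gamma$ or the prime $p$ below.

\begin{prop}\label{prop:prime}
Fix a prime $p$ and a group $\Gamma$ with
$\Lambda\subseteq\Gamma\subseteq\Z^{m}$. With high probability one computes,
from $p$, $\Gamma$ and the sketch, a set $B\subseteq S$ with
$\Lambda(B)+p\Gamma=\Lambda+p\Gamma$.
\end{prop}

The decoder passes from the sparsest sample to the densest. At each step the
dense part of the sample is known only approximately. We therefore work modulo
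a chain of $\ell+1$ approximations to it, and show that the number of errors
drops by half at each link of the chain.

\begin{proof}
Let $\V=\Gamma/p\Gamma$, a space of dimension at most $m$ over
$\mathbb{F}_{p}$. We consider only the indices $e$ with $a_{e}\in\Gamma$, which
include all of $S$, and denote by $x_{e}$ the image of $a_{e}$ in $\V$. As
$z_{j,i}\in\Gamma$, the decoder knows the sums
$\sum_{e\in S_{j}}g_{i}(e)x_{e}$. For a set $Y$ of indices and a subspace $G$,
let $\rk(Y/G)$ be the dimension of the span of the $x_{e}$, $e\in Y$, in $\V/G$.

A \emph{summary} of a set $A$ is a pair $(G,A\setminus G)$, where $G$ is a
subspace of $W_{\theta}(A)$. A summary determines $W_{\mu}(A)$ for every
$\mu\le\theta$. Indeed, $W_{\mu}(A)$ contains $G$, and on the subspaces which
contain $G$ the function \eqref{eq:objective} depends only on $A\setminus G$.

With high probability $S_{J}=\varnothing$, and then $(0,\varnothing)$ is a
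summary of it. We show how to pass from a summary of $A'=S_{j+1}$ to a summary
of $A=S_{j}$.

\emph{A chain of subspaces.} For $0\le k\le\ell$ let
\[
\mu_{k}=\theta-2k\eta,\qquad G_{k}=W_{\mu_{k}}(A').
\]
These subspaces do not depend on the $g_{i}$, and the decoder computes them
from the summary of $A'$. The set $A$ is independent of $b_{j+1}$, so
Proposition \ref{prop:interlace} applies. We have
$\mu_{k}-\eta=\mu_{k+1}+\eta$ and
$2(\mu_{\ell}-\eta)=(12\ell-2)\eta\ge\theta$. Hence, with high probability,
\begin{equation}\label{eq:chain}
W_{2(\theta+\eta)}(A)\subseteq G_{0},\qquad
G_{k}\subseteq W_{2(\mu_{k}-\eta)}(A)\subseteq G_{k+1}\ \ (k<\ell),\qquad
G_{\ell}\subseteq W_{\theta}(A).
\end{equation}

\emph{Candidates.} Call a set $D$ of indices a \emph{candidate} if
\begin{enumerate}
\item[(a)] $|D|\le\beta m$;
\item[(b)] $|Y|\le\beta\rk(Y/G_{k})$ for all $k<\ell$ and all
$Y\subseteq D\setminus G_{k+1}$;
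\item[(c)] $\sum_{e\in D}g_{i}(e)x_{e}\equiv\sum_{e\in A}g_{i}(e)x_{e}
\pmod{G_{0}}$ for $1\le i\le T$.
\end{enumerate}
The decoder can check these conditions. We claim that $D_{0}=A\setminus G_{0}$
is a candidate. Condition (c) is clear. Condition (a) follows from the first
inclusion in \eqref{eq:chain} and Lemma \ref{lem:principal}(1), since
$2(\theta+\eta)\le\beta$. For (b), let $W=W_{2(\mu_{k}-\eta)}(A)$, and let $U$
be spanned by $W$ and the vectors of $Y$. Since
$G_{k}\subseteq W\subseteq G_{k+1}$, the same lemma gives
\[
|Y|\le|A[U/W]|\le\beta\dim(U/W)\le\beta\rk(Y/G_{k}).
\]

\emph{Relations are dense.} We claim that with high probability the following
holds for every $k\le\ell$. Let $Y$ be a nonempty set of at most $2\beta m$
indices, and let $\zeta:Y\to\{\pm1\}$. Then
\begin{equation}\label{eq:relation}
\sum_{e\in Y}\zeta(e)g_{i}(e)x_{e}\in G_{k}\ \text{ for all }1\le i\le T
\quad\Longrightarrow\quad|Y|>4\beta\rk(Y/G_{k}).
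\end{equation}
To see this, fix $Y$ and $\zeta$ with $r=\rk(Y/G_{k})\ge|Y|/(4\beta)$. The
values of $g_{i}$ on $Y$ are independent bits. Choose $r$ elements of $Y$ whose
vectors are independent modulo $G_{k}$, and fix $g_{i}$ on the other elements.
At most one of the $2^{r}$ remaining choices puts the sum in $G_{k}$. So the
left side of \eqref{eq:relation} has probability at most
$2^{-Tr}\le N^{-c|Y|}$. There are at most $(2N)^{s}$ pairs $(Y,\zeta)$ with
$|Y|=s$, and a union bound proves the claim.

\emph{All candidates agree outside $G_{\ell}$.} Let $D$ be any candidate, let
$Z$ be the symmetric difference of $D$ and $D_{0}$, and put
$Z_{k}=Z\setminus G_{k}$. Suppose that $Z_{k}\ne\varnothing$ for some $k<\ell$.
Since $G_{0}\subseteq G_{k}$, conditions (a) and (c) show that
\eqref{eq:relation} applies to $Y=Z_{k}$ and $\zeta=1_{D}-1_{D_{0}}$. Thus
\[
|Z_{k}|>4\beta\rk(Z_{k}/G_{k}).
\]
On the other hand, applying (b) to the part of $Z_{k+1}$ in $D$ and to its part
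in $D_{0}$, we find that
\[
|Z_{k+1}|\le2\beta\rk(Z_{k}/G_{k})<\tfrac{1}{2}|Z_{k}|.
\]
As $|Z_{0}|\le N=2^{\ell}$, it follows that $Z_{\ell}=\varnothing$. In other
words, $D\setminus G_{\ell}=A\setminus G_{\ell}$. The decoder finds a candidate
$D$ by exhaustive search, and by the last inclusion in \eqref{eq:chain} the
pair $(G_{\ell},D\setminus G_{\ell})$ is a summary of $A$.

\emph{Conclusion.} With high probability the events above hold for all $j<J$.
Let $B\subseteq S$ be the union of the sets listed in all the summaries. The
subspace in the summary of $S_{j}$ is spanned by vectors of $S_{j+1}$. So by
descending induction on $j$, the vectors of $B$ span those of $S_{j}$. For
$j=0$ this is the assertion.
\end{proof}

\subsection{The Lattice Theorem}\label{sub:lattice}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
We keep the sketch of Theorem \ref{thm:sparse} with $\varepsilon=\frac{1}{2}$,
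and independently the sketch of Section \ref{sub:prime}. The support of a
sparsifier spans $\im L$, so the first sketch yields a set $B_{0}\subseteq S$
whose vectors form a basis of $\im L$. Let $\Gamma_{0}=\Z^{m}\cap\im L$. The
index
\[
M=[\Gamma_{0}:\Lambda(B_{0})]
\]
is the greatest common divisor of the maximal minors of this basis. Therefore
$M\le m!\,N^{m}\le2^{2m\ell}$.

For each prime $p$ dividing $M$ define
\[
\Gamma_{p,0}=\Gamma_{0},\qquad\Gamma_{p,k+1}=\Lambda+p\Gamma_{p,k}.
\]
This is a descending chain of groups containing $\Lambda$, so it becomes
constant after at most $2m\ell$ steps. There are at most $2m\ell$ primes, and
hence $N^{O(1)}$ pairs $(p,\Gamma_{p,k})$. They are determined by $S$ and the
first sketch. So with high probability Proposition \ref{prop:prime} succeeds
for all of them, with the same second sketch.

Given $\Gamma_{p,k}$, the decoder obtains a set $B_{p,k}\subseteq S$ with
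$\Lambda(B_{p,k})+p\Gamma_{p,k}=\Gamma_{p,k+1}$, and so it learns
$\Gamma_{p,k+1}$. It continues until $\Gamma_{p,k+1}=\Gamma_{p,k}$. Let $B$ be
the union of $B_{0}$ and all the sets $B_{p,k}$ which were found.

At the last step for $p$ we have $\Lambda(B)+p\Gamma_{p,k}=\Gamma_{p,k}$. Thus
multiplication by $p$ is surjective on the finite group
$\Gamma_{p,k}/\Lambda(B)$, and so the order of this group is prime to $p$. The
same holds for its subgroup $\Lambda/\Lambda(B)$. The order of
$\Lambda/\Lambda(B)$ therefore divides $M$ and is prime to $M$, which means that
$\Lambda(B)=\Lambda$.

To reduce the size of $B$, start from $B_{0}$ and add the other elements one at
a time, keeping only those which enlarge the lattice. Each of these at least
halves its index in $\Gamma_{0}$, so at most $m+2m\ell$ elements are kept.
\end{proof}

\subsection{Application to complexes}

\begin{proof}[Proof of Corollary \ref{cor:complex}]
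We store the $(d-1)$-skeleton of $X$ in a table of $O(n^{d})$ bits, and keep a
counter for $|X^{d}|$. The dictionary consists of the vectors $\partial\sigma$
for all sets $\sigma$ of $d+1$ vertices, and $S=X^{d}$. Thus $m=\binom{n}{d}$,
$\log N=O(\log n)$ and $L=\Delta^{+}$, while $\Lambda$ is the group of integral
$(d-1)$-boundaries of $X$.

(1) Theorem \ref{thm:sparse} gives the weights, and the statement on
eigenvalues follows from the min-max principle. It is shown in
\cite[\S4.1]{PRT16} that for every partition $A_{0},\ldots,A_{d}$ of the
vertices there is a vector $f\in\mathbb{R}^{m}$ such that
$|\langle f,\partial\sigma\rangle|=n$ if $\sigma$ meets every $A_{i}$, and
$\langle f,\partial\sigma\rangle=0$ otherwise. For this $f$, and
$F=F(A_{0},\ldots,A_{d})$,
\[
\langle\Delta^{+}f,f\rangle=n^{2}|F|,\qquad
\langle\Delta_{w}^{+}f,f\rangle=n^{2}\sum_{\sigma\in F}w_{\sigma}.
\]
So $\sum_{\sigma\in F}w_{\sigma}$ is within a factor of $1\pm\varepsilon$ of
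$|F|$, for all partitions at once. Minimizing over the partitions gives the
estimate for $h(X)$.

(2) The groups $H_{i}(X;\Z)$ for $i<d-1$, and the group $Z_{d-1}$ of integral
$(d-1)$-cycles, depend only on the skeleton. Theorem \ref{thm:lattice} gives
$\Lambda$, and hence $H_{d-1}(X;\Z)=Z_{d-1}/\Lambda$. Finally, $H_{d}(X;\Z)$ is
free of rank $|X^{d}|-\operatorname{rank}\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(1) For $d=1$ the homology is understood to be reduced. In the index problem,
Alice holds $k$ bits and sends one message to Bob, who must output a bit whose
position only he knows. With error probability at most $1/3$ this requires
$\Omega(k)$ bits \cite{KNR99}.

Single out two vertices $u,v$, and index Alice's bits by the
$k=\binom{n-2}{d}$ sets $\tau$ of $d$ other vertices. Alice inserts the
complete $(d-1)$-skeleton, all the $d$-cells which contain both $u$ and $v$,
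and the cell $u\tau$ whenever the bit of $\tau$ is $1$. She then sends the
memory of the algorithm. Bob, whose position is $\tau_{0}$, inserts $v\tau$ for
all $\tau\ne\tau_{0}$.

The boundaries of all possible $d$-cells through $u$ form a basis of the
$(d-1)$-cycles. The identity $\partial\partial(uv\tau)=0$ shows that
$\partial(v\tau)\equiv\pm\partial(u\tau)$ modulo the boundaries of cells
containing both $u$ and $v$. So $H_{d-1}(X;\mathbb{Q})=0$ exactly when the bit
of $\tau_{0}$ is $1$.

(2) We use the familiar mapping telescope (compare \cite{BMN23}). Fix a finite
$d$-complex which contains two disjoint copies of the boundary of a
$d$-simplex, and which deformation retracts to the second copy, mapping the
first onto it with degree two. Such a complex is obtained from the mapping
cylinder of a map $S^{d-1}\to S^{d-1}$ of degree two. Glue $k=\Theta(n)$ copies
of it end to end. In the resulting complex the spheres give cycles
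$c_{0},\ldots,c_{k}$, where $c_{k}$ generates $H_{d-1}\cong\Z$ and $c_{0}$ is
homologous to $2^{k}c_{k}$. Choose a real cocycle $f$ with
$\langle f,c_{k}\rangle=1$, so that $\langle f,c_{0}\rangle=2^{k}$.

Let $X$ be obtained by adding the $d$-cell with boundary $c_{k}$. Then
$\langle\Delta^{+}f,f\rangle=1$. In $X$ the cycle $c_{0}$ is a boundary, so it
lies in $\im\Delta^{+}$. Hence the projection of $f$ to $\im\Delta^{+}$ has
norm at least $2^{k}/\sqrt{d+1}$, and the smallest positive eigenvalue is at
most $(d+1)4^{-k}$. The largest eigenvalue is at least $d+1$, so the condition
number is at least $4^{k}$.
\end{proof}

\section{Open questions}\label{sec:open}

\paragraph{Torsion in polynomial time.}
Theorem \ref{thm:sparse} gives the rational Betti numbers of a complex in
polynomial time. Over a finite field, our decoder searches for a short solution
of a linear system, which resembles syndrome decoding.

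\smallskip\noindent\textbf{Question:} Can $H_{1}(X;\mathbb{F}_{2})$ be computed
in polynomial time from a linear sketch of $n^{2}\polylog n$ bits?

\paragraph{Faster sparsification.}
The decoder of Theorem \ref{thm:sparse} goes over the whole dictionary at each
step of the chain. For graphs there is a decoder whose running time is nearly
linear in the size of the sketch \cite{KMM+20}.

\smallskip\noindent\textbf{Question:} For the dictionary of all $s$-sparse
vectors with entries in $\{0,\pm1\}$, can a sparsifier be recovered from a
sketch of size $m\,(s\log m)^{O(1)}$ in time polynomial in $m$ and $s$?

\paragraph{The fundamental group.}
Our arguments rely on the additivity of boundaries, and so they reach only the
abelianization of $\pi_{1}(X)$.

\smallskip\noindent\textbf{Question:} How large must a sketch of a $2$-complex
be, if it is to determine whether the complex is simply connected?

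\end{document}
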